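\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\del}{\mathsf{del}}
\newcommand{\out}{\mathsf{out}}

\title{MaxMin Separation Problems: Single-Exponential Algorithms for $st$-Separator and Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Maximum Minimal $st$-Separator} and \textsc{Maximum Minimal Odd Cycle Transversal (OCT)}, which ask for an inclusion-minimal $st$-separator, respectively odd cycle transversal, with at least $k$ vertices. Gaikwad, Kumar, Maity, Saurabh \& Sharma [STACS 2025] proved that both problems are fixed-parameter tractable. Their proof uses a logical meta-theorem and gives no explicit dependence on $k$, and they asked for efficient algorithms. We solve both problems deterministically in time $2^{\Oh(k)}n^{\Oh(1)}$. Running time $2^{o(k)}n^{\Oh(1)}$ for either problem would give a subexponential algorithm for \textsc{3-SAT}. For arbitrary vertex weights, we also find a heaviest minimal solution of size exactly $k$ in single-exponential time.

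The algorithms rest on two counting lemmas. Deleting at most $k$ vertices can partition a set of $m$ terminals in only $2^{\Oh(k+m)}$ ways. Moreover, there are only $2^{\Oh(k)}$ possibilities for the set of deleted vertices that are adjacent to the components of all three of three given, separated terminals.
\end{abstract}

\section{Introduction}

This paper concerns the running time of two MaxMin separation problems. An instance of \textsc{Maximum Minimal $st$-Separator (MaxMin $st$-Sep)} consists of an undirected graph $G$, vertices $s,t$ and an integer $k\ge1$. The question is whether some inclusion-minimal set $Z\subseteq V(G)\setminus\{s,t\}$ separating $s$ from $t$ has at least $k$ vertices. \textsc{Maximum Minimal OCT (MaxMin OCT)} asks the same about inclusion-minimal sets whose deletion leaves a bipartite graph. We call a set whose deletion leaves a bipartite graph an \emph{oct}.

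Both problems are NP-hard~\cite{HBZO,GKMSS}. Gaikwad, Kumar, Maity, Saurabh and Sharma~\cite{GKMSS} showed that both are fixed-parameter tractable in $k$, answering a question from~\cite{HBZO}. They give algorithms for $(q,k)$-unbreakable graphs that run in time $(k-1)^{2q}n^{\Oh(1)}$ and $2^{(qk)^{\Oh(q)}}n^{\Oh(1)}$, respectively. They then pass to general graphs by the meta-theorem of Lokshtanov, Ramanujan, Saurabh and Zehavi~\cite{LRSZ}, which supplies $q$ without an explicit bound. They leave open both the design of efficient algorithms and the complexity of the weighted problems. To our knowledge, no explicit FPT running time has since been given for either problem.

\medskip
\noindent\textbf{MaxMin problems in the literature.}
Single-exponential algorithms are known for \textsc{MaxMin Vertex Cover}~\cite{BDP} and \textsc{MaxMin Feedback Vertex Set}~\cite{LMV}. Duarte et al.~\cite{Duarte} proved that the edge version of \textsc{MaxMin $st$-Sep} is FPT. The result closest to ours is the $2^{\Oh(k)}n^{\Oh(1)}$-time algorithm of Hanaka, Kobayashi, Kobayashi and Yagita~\cite{HKKY} for finding a large minimal separator when the separated pair is \emph{not} prescribed. It exploits the structure of graphs in which all minimal separators are small. A bound on the minimal separators of one fixed pair does not give that structure.

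\medskip
\noindent\textbf{Single-exponential algorithms for cut problems in the literature.}
The unbreakable tree decompositions of Cygan et al.~\cite{Lean} take time $2^{\Oh(k\log k)}n^{\Oh(1)}$ to compute; see~\cite{ALLLS,ALLS} for a better dependence on $n$. Recently Kumabe~\cite{Kumabe} and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} computed edge-unbreakable decompositions in single-exponential time, and solved \textsc{Minimum Bisection} in such time. Their algorithms concern edge cuts. We have to handle vertex cuts, together with the connectivity conditions that certify minimality.

\subsection{Our results and technical overview}

Our two main theorems are the following. All our algorithms are deterministic and return a solution if there is one.

\begin{theorem}\label{thm:sep}
\textsc{Maximum Minimal $st$-Separator} can be solved in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:oct}
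\textsc{Maximum Minimal OCT} can be solved in time $2^{\Oh(k)}n^{\Oh(1)}$.
\end{theorem}

By Lemma~\ref{lem:lb}, an exponent of $o(k)$ in either theorem would give a subexponential algorithm for \textsc{3-SAT}. We derive both theorems from a result on \emph{transversals} of signed graphs, which generalize both $st$-separators and octs (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:exact}
Given a signed graph with integer vertex weights and an integer $k\ge 0$, one can find a maximum-weight minimal transversal of size exactly $k$, or report that there is none, in time $2^{\Oh(k)}$ times a polynomial in the input length. In particular, this holds for minimal $st$-separators and for minimal octs.
\end{theorem}

Theorem~\ref{thm:exact} answers the question of~\cite{GKMSS} on weights when the parameter is the cardinality of the solution. It also answers it for positive integer weights when the parameter is the target weight $K$: we look for a minimal solution of size at least $K$, and then optimize over each smaller size. Requiring size \emph{at least} $k$ together with a large weight is NP-hard already for $k=1$.

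\medskip
\noindent\textbf{From large solutions to small ones.}
A solution may be much larger than $k$, and deciding whether a given vertex lies in any minimal solution is NP-hard~\cite{GKMSS}. We show that a large solution always has one of three witnesses: a solution of size between $k$ and $4k$, a vertex that is expensive to keep, or two highly connected vertices joined by an induced path of the opposite parity. Each witness can be detected with Theorem~\ref{thm:exact}.

\medskip
\noindent\textbf{Small solutions.}
We first treat solutions for which one component certifies the minimality of all vertices outside a small known set. For these we use dynamic programming over a decomposition with small adhesions. A state records a partition of the boundary into components, which ordinarily costs $2^{\Oh(k\log k)}$. Lemma~\ref{lem:part} shows that only $2^{\Oh(k)}$ partitions can occur. In a general oct, many components certify different vertices, and recording which component certifies which vertex is again too expensive. Lemma~\ref{lem:triple} lets us guess a part of the solution that disconnects these components into two balanced groups. We then recurse on each group separately.

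\medskip
\noindent\textbf{Borrowed ideas.}
Lemma~\ref{lem:expose} is the branching behind important separators~\cite{Marx,CLL}, phrased as a sequence of questions. The bag-shrinking step in Lemma~\ref{lem:decomp} follows~\cite{BD,Lean,ALLLS}. Kumabe~\cite{Kumabe} also uses important cuts to list the possible intersections of a connected set with a large bag. Extending a certificate greedily to a minimal solution is taken from~\cite{GKMSS}. We have not found Lemmas~\ref{lem:part}, \ref{lem:triple} and~\ref{lem:large} in the literature.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. For a vertex set $Y$, we write $N(Y)$ for the set of vertices outside $Y$ that have a neighbour in $Y$, and $N[Y]=Y\cup N(Y)$. We identify components with their vertex sets. The notation $\Os$ hides factors polynomial in the input length.

A \emph{signed graph} is a graph $G$ with a map $\sigma\colon E(G)\to\{0,1\}$. Signs and colours are added modulo $2$. The \emph{parity} of a path or cycle is the sum of its signs. A $\{0,1\}$-colouring $\varphi$ \emph{satisfies} an edge $uv$ if $\varphi(u)+\varphi(v)=\sigma(uv)$. A vertex set $R$ is \emph{balanced} if $G[R]$ has no odd cycle. Equivalently, some colouring satisfies all edges of $G[R]$~\cite{Harary}. \emph{Switching} at a vertex flips the signs of its edges and preserves the parity of every cycle. By switching, we can give all edges inside a balanced set the sign $0$.

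A \emph{transversal} is the complement of a balanced set. A balanced set $R$ \emph{blocks} a vertex $z\notin R$ if $R\cup\{z\}$ is not balanced. We use the following elementary facts.
\begin{itemize}
\item A transversal $Z$ is minimal if and only if $V(G)\setminus Z$ blocks every vertex of $Z$.
\item If $R$ blocks $z$, then so does some component of $G[R]$.
\item Let $\varphi$ satisfy $G[R]$. If $R$ blocks $z$, then $\varphi(u)+\sigma(uz)$ takes both values as $u$ ranges over $N(z)\cap R$. The converse holds if $G[R]$ is connected.
\item Extending a balanced set $R$ greedily gives a minimal transversal that is disjoint from $R$ and contains every vertex blocked by $R$.
\end{itemize}

If all signs are $1$, the transversals are the octs. For non-adjacent $s$ and $t$, give every edge the sign $0$ and add an edge $st$ of sign $1$. The minimal transversals of size at least $2$ are then exactly the minimal $st$-separators of size at least $2$. Separators of size at most $1$ are found by brute force.

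By Reed, Smith and Vetta~\cite{RSV}, an oct of size at most $k$ can be found, if one exists, in time $\Os(2^{\Oh(k)})$. This extends to signed graphs: subdivide each edge of sign $0$, and replace every subdivision vertex in the resulting oct by one of its neighbours.

\subsection{A lower bound for both problems}

The next reduction is a variant of Irving's reduction for independent domination~\cite{Irving}. For \textsc{MaxMin $st$-Sep}, a $2^{o(k)}$ lower bound under the Exponential Time Hypothesis (ETH) also follows from~\cite{HKKY}.

\begin{lemma}\label{lem:lb}
If \textsc{MaxMin $st$-Sep} or \textsc{MaxMin OCT} can be solved in time $\Os(2^{o(k)})$, then \textsc{3-SAT} with $N$ variables and $m$ clauses can be solved in time $2^{o(N+m)}$.
\end{lemma}
\begin{proof}
Split each mixed clause with a new variable, so that every clause is all-positive or all-negative. This increases $N+m$ by a constant factor. Build a graph $B$ with a path $p_x\,x\,\bar x\,q_x$ for every variable $x$, and a vertex for every clause, adjacent to its literals. The graph $B$ is bipartite, and one side consists of the vertices $x$, $q_x$ and the negative clauses.

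A maximal independent set contains one of $p_x,x$ and one of $\bar x,q_x$. One of size exactly $2N$ therefore contains no clause vertex, and its literals are consistent and satisfy all clauses. Conversely, a satisfying assignment gives a maximal independent set of size $2N$. So the formula is satisfiable if and only if $B$ has a minimal vertex cover of size at least $k=2N+m$.

Join $s$ to one side of $B$ and $t$ to the other. The minimal $st$-separators are then the minimal vertex covers of $B$. Alternatively, add a universal vertex $v$ to $B$. The minimal octs are then $\{v\}$ and the minimal vertex covers of $B$.
\end{proof}

The conclusion of the lemma contradicts ETH~\cite{IPZ}. We state it as a reduction because Kumabe~\cite{Kumabe} reports recent, not independently validated, claims that ETH fails.

\section{Exposing an unknown separator}\label{sec:tools}

We describe enumeration algorithms as procedures that ask yes/no questions about a hidden object and do polynomial work between questions. Suppose that truthful answers always make a procedure stop after at most $q$ questions. Run it on all $2^q$ answer strings, and abandon runs that break down or ask more questions. In time $\Os(2^q)$, this lists at most $2^q$ outputs, including the correct output for every hidden object.

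\begin{lemma}\label{lem:expose}
Let $H$ be a graph and $C\subseteq V(H)$ a hidden set. Suppose that we know \emph{sources} $A_0\subseteq C$ and \emph{sinks} $Q_0\subseteq V(H)\setminus C$. By asking whether vertices belong to $C$, we can find sets $A$ and $Y$ with $A_0\subseteq A\subseteq C\cap Y$ and $Y\cap Q_0=\emptyset$, such that the following hold for $X=N(Y)$ and $\lambda=|X|$.
\begin{enumerate}
\item[(a)] $\lambda\le|N(C)|$, and at most $2\lambda$ questions are asked.
\item[(b)] $X\cap C=\emptyset$. Hence $Y$ contains every component of $H[C]$ that meets $A_0$.
\item[(c)] There are $\lambda$ disjoint paths in $H-A$, each starting in $N(A)$, ending in $X$, and having all vertices but the last in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain $A\subseteq C$ and $Q\subseteq V(H)\setminus C$, initially $A_0$ and $Q_0$. A \emph{cut} is a set $Y$ with $A\subseteq Y\subseteq V(H)\setminus Q$, and its cost is $|N(Y)|$. The cost is submodular, so there is a unique maximal cut $Y$ of minimum cost. It can be computed from a maximum flow. If $N(Y)\subseteq Q$, we stop. Otherwise we pick $u\in N(Y)\setminus Q$ and ask whether $u\in C$. We add $u$ to $A$ if so, and to $Q$ if not.

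A negative answer leaves $Y$ unchanged. A positive answer raises the minimum cost, because all old minimum cuts were contained in $Y$. Moreover, the new maximal minimum cut $Y'$ contains $Y$. Indeed, $Y\cap Y'$ is an old cut, so submodularity gives $|N(Y\cup Y')|\le|N(Y')|$.

Thus $Y$ only grows, and a vertex with a negative answer stays in $N(Y)$. So each answer occurs at most $\lambda$ times. Since $C$ is always a cut, (a) follows. The stopping rule gives (b). By Menger's theorem, $H-A$ has $\lambda$ disjoint paths from $N(A)$ to $Q$. Truncating them at $X$ gives (c).
\end{proof}

We call this procedure \emph{exposing} $C$. One deleted vertex may border many components, so exposing the components of $H-Z$ one after another could cost $\Omega(|Z|)$ questions each. The next proof shows that the total cost is linear if earlier sources become sinks.

\begin{lemma}\label{lem:part}
Given a graph $H$, a set $U\subseteq V(H)$ and an integer $k$, we can list at most $2^{18k+7|U|}$ partitions of subsets of $U$, in time $\Os(2^{18k+7|U|})$, with the following property. For every $Z\subseteq V(H)$ with $|Z|\le k$, the list contains the partition of $U\setminus Z$ induced by the components of $H-Z$.
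\end{lemma}
\begin{proof}
Attach a new pendant vertex $u'$ to every $u\in U$. Ask which vertices of $U$ lie in $Z$. Throughout, a vertex is removed from the graph as soon as we learn that it lies in $Z$.

In round $i$, pick $x_i\in U\setminus Z$ outside $C_1\cup\dots\cup C_{i-1}$, and let $C_i$ be its component in $H-Z$, without pendant vertices. Expose $C_i$ with source $x_i$. The sinks are all pendant vertices and all remaining vertices of $N[A_1]\cup\dots\cup N[A_{i-1}]$. None of these lies in $C_i$. Let $A_i,Y_i,X_i,\lambda_i$ be the outcome.

For every pendant vertex $u'\in X_i$, ask whether $u\in C_i$. For every other vertex of $X_i$, ask whether it lies in $Z$. If $u\in U\cap C_i$, then $u\in Y_i$ and so $u'\in X_i$. We therefore learn $U\cap C_i$, using at most $3\lambda_i$ questions.

It remains to bound $\sum_i\lambda_i$. Truncate each path from Lemma~\ref{lem:expose}(c) at its first vertex outside $C_i$, and call the result a \emph{stub} of round $i$. The $\lambda_i$ stubs of round $i$ are disjoint, and each ends in $N(C_i)\cap(Y_i\cup X_i)$. We classify them by their last vertex $z$.
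\begin{enumerate}
\item $z=u'$ for some $u\in U\cap C_i$. Over all rounds there are at most $|U|$ such stubs.
\item $z\in Z\cap X_i$. Then $z$ is removed, so there are at most $k$ such stubs in total.
\item $z\in Z\cap Y_i$, and at most one stub of an earlier round ends at $z$. There are at most $2k$ such stubs in total.
\item $z\in Z\cap Y_i$, and at least two stubs of earlier rounds end at $z$.
\end{enumerate}
Consider a stub of a round $h<i$ that ends in $Z\cap Y_i$. It starts in $N(A_h)$, hence at a sink of round $i$. It must therefore contain a vertex of $X_i$ other than its last vertex, and this vertex lies in $C_h$. Distinct stubs give distinct vertices, because stubs of one round are disjoint and the sets $C_h$ are disjoint. So at most $\lambda_i/2$ stubs of round $i$ have type~4.

It follows that $\sum_i\lambda_i\le2(|U|+3k)$, and we ask at most $7|U|+18k$ questions.
\end{proof}

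A deleted vertex between two components may have many possible positions, for instance along a path. The second counting lemma says that vertices between three components do not have this freedom.

\begin{lemma}\label{lem:triple}
Given a graph $H$, vertices $a_1,a_2,a_3$ and an integer $k$, we can list $2^{\Oh(k)}$ vertex sets in time $\Os(2^{\Oh(k)})$ with the following property. If $|Z|\le k$ and $a_1,a_2,a_3$ lie in distinct components $C_1,C_2,C_3$ of $H-Z$, then the list contains
\[\Delta=N(C_1)\cap N(C_2)\cap N(C_3).\]
\end{lemma}
\begin{proof}
Round $r$ has an induced subgraph $H_r$ and an index $g_r\in\{1,2,3\}$. It exposes $C_{g_r}\cap V(H_r)$ in $H_r$, with outcome $A_r,Y_r,X_r$ and $\lambda_r\le k$. In the first round, $H_1=H$, $g_1=1$, the source is $a_1$ and the sinks are $a_2,a_3$.

After round $r$, ask for each vertex of $X_r$ which of the sets $C_1,C_2,C_3,Z,\Delta$ contain it. Put $X'_r=X_r\setminus Z$ and $H_{r+1}=H[Y_r\cup X'_r]$. Choose $g_{r+1}\ne g_r$ to minimize $|X_r\cap C_{g_{r+1}}|$. The sources of round $r+1$ are the vertices of $X_r\cap C_{g_{r+1}}$. Its sinks are the other vertices of $X'_r$ and the vertices of $N[A_r]\cap V(H_{r+1})$. If there is no source, we stop and output the vertices reported to lie in $\Delta$.

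\emph{Correctness.} Let $I_r=Y_r\setminus A_r$ and $D_r=Z\cap(X_1\cup\dots\cup X_r)$. The choice of sources and sinks gives $I_1\supseteq I_2\supseteq\cdots$, and no $a_g$ lies in $I_1$. By induction, $N_H(I_r)\subseteq Y_r\cup X_r\cup D_r$.

We show that $\Delta\subseteq D_r\cup I_r$ for all $r$. For $r=1$ this follows from $C_1\subseteq Y_1$. Now let $z\in\Delta\cap I_r$ and $g=g_{r+1}$. Follow a path from $z$ through $C_g$ to $a_g$, and let $u$ be its first vertex outside $I_r$. Since $u\in C_g$, it lies in neither $A_r$ nor $D_r$. So $u\in X_r$, and $u$ is a source of round $r+1$. By Lemma~\ref{lem:expose}(b), $z\in Y_{r+1}\cup X_{r+1}$. As $z\in Z$, this means $z\in I_{r+1}\cup D_{r+1}$.

The same argument shows that $\Delta\cap I_r=\emptyset$ if round $r+1$ has no source. So the output is $\Delta$.

\emph{Number of questions.} Consider the $|X'_r|$ paths from Lemma~\ref{lem:expose}(c) in round $r$ that end in $X'_r$. Each starts in $C_{g_r}\cup Z$ and ends outside this set, so it contains a vertex of $Z\cap I_r$. Each lies in $H_{r+1}$ and starts at a sink of round $r+1$. At most $|X'_r|/2$ of them end at a source, and the others end at a sink.

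If such a path meets $I_{r+1}$, then it contains a vertex of $X_{r+1}$, and it contains two if it ends at a sink. Hence at most $\frac12\lambda_{r+1}+\frac14|X'_r|$ of the paths meet $I_{r+1}$, which gives
\[
|Z\cap I_r|-|Z\cap I_{r+1}|\ \ge\ \tfrac34|X'_r|-\tfrac12\lambda_{r+1}.
\]
The sets $X_r\cap Z$ are pairwise disjoint. For any round $R$, put $\Lambda=\sum_{r<R}\lambda_r$ and sum the inequality over $r<R$. We get $k\ge\frac34(\Lambda-k)-\frac12(\Lambda+k)$, that is, $\Lambda\le9k$. Every round but the last has $\lambda_r\ge1$. So the procedure stops, after $\Oh(\sum_r\lambda_r)=\Oh(k)$ questions.
\end{proof}

\section{\textsc{Maximum Minimal $st$-Separator} and \textsc{Maximum Minimal OCT} parameterized by the solution size}

We first deduce Theorems~\ref{thm:sep} and~\ref{thm:oct} from Theorem~\ref{thm:exact}. The two subsections then prove Theorem~\ref{thm:exact}.

Let $G$ be a signed graph. For a balanced set $D$, let $\tau(D)$ be the minimum size of a transversal disjoint from $D$. For distinct vertices $x,y$ and $p\in\{0,1\}$, let $\tau_p(x,y)$ be the minimum size of a set $Z\subseteq V(G)\setminus\{x,y\}$ such that $G-Z$ has a satisfying colouring with $\varphi(x)+\varphi(y)=p$. It is $\infty$ if there is no such set.

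\begin{lemma}\label{lem:large}
$G$ has a minimal transversal of size at least $k\ge1$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $G$ has a minimal transversal of size in $[k,4k]$.
\item[(ii)] $\tau(\{v\})\ge k$ for some vertex $v$.
\item[(iii)] There are distinct vertices $x,y$, a vertex $a\in N(x)$ with $y\notin N(x)\setminus\{a\}$, and $p\in\{0,1\}$ such that $\tau_p(x,y)\ge k$ and the following graph $G'$ has a minimal transversal of size at most $2k$ that contains $f$. The graph $G'$ is obtained from $G-(N(x)\setminus\{a\})$ by adding a vertex $f$, an edge $fx$ of sign $1$ and an edge $fy$ of sign $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (i) is clearly sufficient. Under (ii), extend $\{v\}$ greedily. Under (iii), let $R$ be the complement of the transversal in $G'$. It is a balanced set of $G$. Since $R$ blocks $f$, it contains an $xy$-path of parity $p$. Extending $R$ greedily in $G$ gives a minimal transversal of size at least $\tau_p(x,y)\ge k$.

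Conversely, let $Z^*$ be a minimal transversal with $|Z^*|\ge k$, and suppose that (i) and (ii) fail. We prove (iii). All three conditions are invariant under switching, with $p$ adjusted accordingly.

\emph{Passing to a separator problem.} A minimum transversal disjoint from $D$ is minimal, so $\tau$ takes no value in $[k,4k]$. Also $\tau(\emptyset)<k$ and $\tau(V(G)\setminus Z^*)=|Z^*|$. Adding the vertices of $V(G)\setminus Z^*$ one at a time, we find $D$ and $v$ with $\tau(D)<k$ and $\tau(D\cup\{v\})>4k$. A minimum transversal disjoint from $D$ must then contain $v$. Write it as $X\cup\{v\}$ with $v\notin X$, so that $|X|\le k-2$.

Switch so that all edges of $G-X-v$ have sign $0$. Obtain $H$ from $G-X-v$ by adding vertices $s$ and $t$. Here $s$ is adjacent to the vertices joined to $v$ with sign $1$, and $t$ to those joined to $v$ with sign $0$. The $st$-separators of $H$ are exactly the transversals of $G-X$ that avoid $v$.

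A minimum transversal of $G-X$ disjoint from $D\cup\{v\}$ has more than $3k$ vertices, and it is a minimal $st$-separator $Z^\circ$ of $H$. On the other hand, no minimal $st$-separator $Z'$ of $H$ has size in $[k,3k]$. Otherwise, extending $V(G)\setminus(X\cup Z')$ would give a minimal transversal between $Z'$ and $Z'\cup X$, and (i) would hold.

\emph{Finding $x$ and $y$.} Order the component of $s$ in $H-Z^\circ$, starting with $s$, so that each set $S_i$ of the first $i$ vertices is connected. Define $T_j$ in the same way for $t$. Let $\kappa(i,j)$ be the minimum size of a set outside $S_i\cup T_j$ that separates $S_i$ from $T_j$ in $H$. Such a minimum set is a minimal $st$-separator, so $\kappa$ takes no value in $[k,3k]$. For the two full components its value is $|Z^\circ|$.

Choose $(i,j)$ with $\kappa(i,j)>3k$ and $i+j$ minimum. Since $\kappa(1,1)\le\tau(\{v\})<k$, we have $(i,j)\neq(1,1)$. Switching at $v$ exchanges $s$ and $t$, so we may assume $i>1$. Let $x$ be the last vertex of $S_i$ and $y'$ the last vertex of $T_j$. Put $y=v$ if $y'=t$, and $y=y'$ otherwise.

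By Menger's theorem there are more than $3k$ internally disjoint paths from $S_i$ to $T_j$, with interiors outside $S_i\cup T_j$. By the choice of $(i,j)$, fewer than $k$ of them start in $S_{i-1}$, and fewer than $k$ end in $T_j\setminus\{y'\}$. So more than $k$ of them join $x$ to $y'$. In $G$ these are internally disjoint $xy$-paths of parity $0$. Hence $\tau_1(x,y)\ge k$.

\emph{Finding the transversal of $G'$.} The set $J=(S_i\setminus\{s\})\cup\{v\}\cup(T_j\setminus\{t\})$ is connected in $G$. Colouring $S_i\setminus\{s\}$ with $1$ and the rest with $0$ satisfies $G[J]$. So a shortest $xy$-path $P$ in $G[J]$ is induced and has parity $1$. Let $a$ be its second vertex and put $p=1$. Then $P$ is a path of $G'$.

Let $Z_1$ attain $\kappa(i-1,j)<k$. Then $X\cup Z_1$ is a transversal of $G$ that meets $P$ at most in $x$. The vertex $x$ has degree one in $G'-f$. Therefore
\[\bigl(((X\cup Z_1)\setminus\{x\})\cap V(G')\bigr)\cup\{f\}\]
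is a transversal of $G'$ that avoids $P$ and has size at most $2k$. Every minimal transversal inside it contains $f$, because $P$ and $f$ form an odd cycle.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sep} and~\ref{thm:oct}]
By Section~\ref{sec:prelim}, it suffices to test the conditions of Lemma~\ref{lem:large}. Theorem~\ref{thm:exact} tests (i) directly. With weight $-1$ on $D$ and $0$ elsewhere, it tests whether $\tau(D)<k$, which handles (ii).

If $xy$ is an edge of sign $p+1$, then $\tau_p(x,y)=\infty$. Otherwise $\tau_p(x,y)$ equals $\tau(\{x,y\})$ in the graph where an edge $xy$ of sign $p$ is added if absent. Giving weight $1$ to $f$ and $0$ to the other vertices tests the remaining part of (iii).

This makes polynomially many calls, each with size at most $4k$. The first paragraph of the proof of Lemma~\ref{lem:large} turns a successful test into a solution.
\end{proof}

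We prove Theorem~\ref{thm:exact} in an annotated form that is suitable for recursion.

\begin{definition}
An \emph{instance} $(G,F,W,j)$ consists of a vertex-weighted signed graph $G$, an integer $j\ge0$, and disjoint vertex sets $F,W$ such that $G_0=G-F-W$ has no odd cycle. A \emph{solution for} $F'\subseteq F$ is a set $Z\subseteq V(G_0)$ of size $j$ such that $R=V(G)\setminus(F\cup Z)$ is balanced and blocks every vertex of $Z\cup F'$. The solution is \emph{connected} if $W$ is empty or lies in one component of $G[R]$. We put $\ell=j+|W|+|F|$.
\end{definition}

As $G_0$ has no odd cycle, every vertex of a solution $Z$ is blocked by a component of $G[R]$ that meets $W$.

To \emph{normalize} an instance, first switch so that all edges of $G_0$ have sign $0$. Then guess the values on $W$ of a colouring $\varphi$ that satisfies $G[R]$, and switch at the vertices of $W$ with colour $1$. At the cost of a factor $2^{|W|}$, we may thus assume that $\varphi$ vanishes on $W$.

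For $W'\subseteq W$, let $G_0(W')$ be $G_0$ with two new vertices $s$ and $t$. The vertex $s$ is adjacent to the vertices that have an edge of sign $1$ to $W'$, and $t$ is adjacent to those that have an edge of sign $0$ to $W'$.

\begin{observation}\label{obs:st}
In a normalized instance, let $C$ be a union of components of $G[R]$ that each meet $W$. Then the components of $s$ and $t$ in $G_0(C\cap W)-Z$ are
\[S=\{s\}\cup\{u\in C:\varphi(u)=1\}\quad\text{and}\quad T=\{t\}\cup\{u\in C\setminus W:\varphi(u)=0\}.\]
Every vertex of $Z$ that is blocked by $C$ lies in $N(S)\cap N(T)$.
\end{observation}
\begin{proof}
The colouring $\varphi$ is constant on each component of $G_0-Z$, and each such component inside $C$ has a neighbour in $C\cap W$. A neighbour $u\in R$ of $w\in W$ has $\varphi(u)=\sigma(uw)$. This gives $S$ and $T$. If $C$ blocks $z$, then $\varphi(u)+\sigma(uz)$ takes both values on $N(z)\cap C$. The value $1$ makes $z$ adjacent to $S$, and the value $0$ makes it adjacent to $T$.
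\end{proof}

\subsection{Connected solutions}

\begin{lemma}\label{lem:conn}
Given an instance and $F'\subseteq F$, we can find a maximum-weight connected solution for $F'$, if there is one, in time $\Os(2^{\Oh(\ell)})$.
\end{lemma}

If $W=\emptyset$, the only candidate is $Z=\emptyset$. So assume $W\ne\emptyset$. Delete $F\setminus F'$, so that $F'=F$, and normalize the instance. Put $H=G_0(W)$.

We encode solutions by \emph{labellings} $\psi\colon V(G)\to\{0,1,\del,\out\}$. Vertices labelled $0$ or $1$ are \emph{coloured}, and vertices labelled $\del$ are \emph{deleted}. A deleted vertex $z$ \emph{sees} the values $\psi(u)+\sigma(uz)$, where $u$ ranges over its coloured neighbours. An \emph{out-component} is a component of the subgraph induced by the label $\out$. A labelling is \emph{valid} if the following hold.
\begin{enumerate}
\item[(V1)] $W$ is labelled $0$ and $F$ is labelled $\del$. Edges between coloured vertices are satisfied, and no edge joins a coloured vertex to a vertex labelled $\out$.
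\item[(V2)] The coloured vertices induce a connected subgraph.
\item[(V3)] The set $Z$ of deleted vertices of $G_0$ has size $j$, and each of its vertices sees both values. Each vertex of $F$ sees both values or is blocked by an out-component.
\end{enumerate}
The sets $Z$ of valid labellings are exactly the connected solutions that admit a satisfying colouring vanishing on $W$. The weight of a labelling is the weight of its deleted vertices in $G_0$. For a valid labelling, Observation~\ref{obs:st} gives components $S\ni s$ and $T\ni t$ of $H-Z$ with $N_H(S)=N_H(T)=Z$.

\medskip
\noindent\textbf{The decomposition.} In the next lemma and its proof, neighbourhoods without a subscript are taken in $G_0$.

\begin{lemma}\label{lem:decomp}
In time $\Os(2^{\Oh(\ell)})$ we can compute a rooted tree with at most $n$ nodes. Each node has a set $D\subseteq V(G_0)$, a \emph{bag} $B$ with $N(D)\subseteq B\subseteq N[D]$, and a family $\mathcal Y$ of $2^{\Oh(\ell)}$ subsets of $V(H)$, such that the following hold.
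\begin{enumerate}
\item[(a)] The root has $D=V(G_0)$. The sets of the children of a node are the components of $G_0[D\setminus B]$.
\item[(b)] For every node and every valid labelling, some $Y\in\mathcal Y$ satisfies
\[Z\subseteq N_H[Y],\qquad |N_H(Y)|\le\ell,\qquad |Y\cap B|\le3\ell.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We work top-down and maintain $|N(D)|\le2\ell$. If $|N[D]|\le2\ell+1$, take $B=N[D]$ and $\mathcal Y=\{V(H)\}$. Otherwise fix a set $A$ of size $2\ell+1$ with $N(D)\subseteq A\subseteq N[D]$.

For a valid labelling, one of $S$ and $T$ has at most $\ell$ vertices in $A$. Guess which one, say $S$, and guess $S\cap A$. Expose $S$ in $H$ with sources $\{s\}\cup(S\cap A)$ and sinks $A\setminus S$. The resulting set $Y$ contains $S$, so $Z\subseteq N_H[Y]$. It also satisfies $|N_H(Y)|\le\ell$ and $|Y\cap A|\le\ell$. Let $\mathcal Y$ consist of all listed sets that satisfy these two inequalities.

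For $Y\in\mathcal Y$, put $L_Y=(Y\cap D)\setminus A$. Then $N(L_Y)\subseteq N_H(Y)\cup(Y\cap A)$, so $|N(L_Y)|\le2\ell$.

From now on we work in $G_0[N[D]]$. Call a set $B$ \emph{good} if $A\subseteq B\subseteq N[D]$ and every component of $G_0[N[D]]-B$ has at most $2\ell$ neighbours. Start with the good set $B=N[D]$. Suppose that $M=L_Y\cap B$ has more than $2\ell$ vertices for some $Y\in\mathcal Y$. We construct a smaller good set.

Let $X$ be a minimum vertex set meeting all paths from $M$ to $N[D]\setminus L_Y$. Then $|X|\le|N(L_Y)|\le2\ell$. Let $L\subseteq L_Y$ be the set of vertices reachable from $M\setminus X$ after deleting $X$, and put $B'=(B\setminus L)\cup X$. We have $A\subseteq B'$. Since $M\subseteq L\cup X$, we also have $|B'|\le|B|-|M|+|X|<|B|$.

Let $E'$ be a component of $G_0[N[D]]-B'$. If $E'$ meets $L$, then $N(E')\subseteq X$. Otherwise $E'$ lies in a component $E$ of $G_0[N[D]]-B$, and
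\[N(E')\subseteq(N(E)\setminus L)\cup(X\cap E).\]
By Menger's theorem there are disjoint paths from $M$ to the vertices of $X$, one for each vertex, that lie in $L$ except for their last vertices. A path ending in $X\cap E$ starts in $B$, so it contains a vertex of $N(E)\cap L$. Hence $|X\cap E|\le|N(E)\cap L|$ and $|N(E')|\le|N(E)|\le2\ell$. So $B'$ is good.

After at most $n$ such steps, $|L_Y\cap B|\le2\ell$ for all $Y\in\mathcal Y$, and thus $|Y\cap B|\le3\ell$. Finally, the sets $B\cap D$ of distinct nodes are disjoint, and they are non-empty unless $G_0$ is empty. This bounds the number of nodes.
\end{proof}

\noindent\textbf{The states.} Fix a node whose children have the sets $D_1,\dots,D_p$. Put $\beta=B\cup W\cup F$ and $V_i=\beta\cup D_1\cup\dots\cup D_i$ for $0\le i\le p$. All neighbours of $V_i\setminus\beta$ in $G$ lie in $V_i$.

A labelling of $V_i$ is \emph{admissible} if (V1) holds in $G[V_i]$, every component of the coloured subgraph meets $\beta$, and every deleted vertex outside $\beta$ sees both values. Its \emph{signature} consists of the following data, all computed in $G[V_i]$:
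\begin{enumerate}
\item the labels on $\beta$, and the number of deleted vertices;
\item the partition of the coloured vertices of $\beta$ by the components of the coloured subgraph;
\item for each deleted vertex of $\beta$, the set of values that it sees;
\item the union $K$ of the out-components that meet $\beta$, and the set of vertices of $F$ that are blocked by the other out-components.
\end{enumerate}

\begin{claim}\label{cl:swap}
The restriction of a valid labelling to $V_i$ is admissible. Replacing it by an admissible labelling with the same signature gives a valid labelling.
\end{claim}
\begin{proof}
The restriction is admissible because the coloured subgraph is connected and contains $W\subseteq\beta$, and because $V_i\setminus\beta$ has no neighbour outside $V_i$.

Now perform the replacement. Every edge lies inside $V_i$ or avoids $V_i\setminus\beta$, so (V1) is preserved. Admissibility and item~2 preserve (V2). Item~1 preserves the number of deleted vertices. A deleted vertex of $V_i\setminus\beta$ sees both values by admissibility. Every other deleted vertex sees the same values as before, by items~1 and~3. By item~4, the out-components that are not contained in $V_i\setminus\beta$ are unchanged, and the remaining ones block the same vertices of $F$ as before. So (V3) holds.
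\end{proof}

The sets $\beta$ and $K$ may be large. Nevertheless, valid labellings have few signatures.

\begin{claim}\label{cl:list}
In time $\Os(2^{\Oh(\ell)})$ we can list $2^{\Oh(\ell)}$ signatures that include the signatures of the restrictions to $V_i$ of all valid labellings.
\end{claim}
\begin{proof}
Fix a valid labelling and guess $Y$ as in Lemma~\ref{lem:decomp}(b). Put
\[U=(Y\cap B)\cup(N_H(Y)\cap V(G_0)),\]
so that $|U|\le4\ell$. Call the components of $G_0-N_H[Y]$ \emph{pieces}. A piece contains no deleted vertex, and its neighbours in $G$ lie in $U\cup W\cup F$. Every vertex of $B$ lies in $U$ or in a piece.

\emph{Item 1.} Guess the number of deleted vertices and the labels on $U$. By (V1), all vertices of a piece have the same label. If the piece has a neighbour that is not deleted, then (V1) determines this label. Otherwise the label is $\out$, by (V2).

\emph{Item 2.} Apply Lemma~\ref{lem:part} to $G[V_i]-F$ with the terminals $(U\cap V_i)\cup W$, and guess their partition by the components of $G[V_i]-F-Z$. Every other vertex of $\beta\setminus F$ lies in a component $E$ of $G[V_i]-F-W-N_H[Y]$. This component avoids $Z$, and all its neighbours in $G[V_i]-F$ are terminals. So $E$ is either joined to a terminal that is not deleted, or is a whole component of $G[V_i]-F-Z$. This determines item~2.

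\emph{Item 3.} At most $\ell$ vertices are deleted, so there are at most $4^\ell$ possibilities.

\emph{Item 4.} Let $O$ be the union of the out-components of the entire labelling that meet $U$. Add to $H$ a vertex $o$ adjacent to the vertices of $U$ labelled $\out$. After deleting $Z$, the vertices $s,t,o$ lie in the distinct components $S$, $T$ and $O\cup\{o\}$. Since $N(S)=N(T)=Z$, the common neighbourhood of these three components is $N(O\cup\{o\})$. By Lemma~\ref{lem:triple} we can guess this set, and it determines $O$.

Every other out-component that meets $B$ is a piece, and is known from item~1. Restricting all these components to $V_i$ determines $K$. The subset of $F$ in item~4 has at most $2^\ell$ possibilities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
We process the tree bottom-up. For each node we compute tables $\mathcal T_0,\dots,\mathcal T_p$. For each signature listed by Claim~\ref{cl:list}, the table $\mathcal T_i$ stores a heaviest admissible \emph{candidate} with that signature, if there is one.

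The candidates for $\mathcal T_0$ are the labellings of $\beta$ that occur in the listed signatures. For $i\ge1$, note that the last table of the $i$-th child consists of labellings of $N_{G_0}[D_i]\cup W\cup F$. The candidates for $\mathcal T_i$ are the unions of such a labelling with an entry of $\mathcal T_{i-1}$, whenever the two agree on their common vertices. All tables are computed in time $\Os(2^{\Oh(\ell)})$.

We prove the following by induction. \emph{Every valid labelling can be changed on $V_i\setminus\beta$ into a valid labelling of at least the same weight whose restriction to $V_i$ lies in $\mathcal T_i$.}

For $i=0$ this follows from Claim~\ref{cl:list}. For $i\ge1$, apply the induction hypothesis first to $\mathcal T_{i-1}$ and then to the last table of the $i$-th child. The first change happens inside $D_1\cup\dots\cup D_{i-1}$, and the second inside $D_i$. We obtain a valid labelling whose restriction to $V_i$ is a candidate. This restriction is admissible, and its signature is listed. By Claim~\ref{cl:swap} we may replace it by the stored entry with that signature, which is at least as heavy.

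At the root we have $V_p=V(G)$. We return a heaviest valid entry of the last table of the root, taken over all normalizations.
\end{proof}

\subsection{General solutions}

To reduce general solutions to connected ones, we disconnect the graph by guessing part of the solution. The number of guesses will depend only on the measure $\mu=j+|W|$, and not on $|F|$.

\begin{lemma}\label{lem:split}
Given an instance and a partition of $W$ into $W_1$ and $W_2$, we can list $2^{\Oh(\mu)}$ subsets of $V(G_0)$ in time $\Os(2^{\Oh(\mu)})$ with the following property. If $Z$ is a solution and no component of $G-F-Z$ meets both $W_1$ and $W_2$, then some listed set $M\subseteq Z$ separates $W_1$ from $W_2$ in $G-F$.
\end{lemma}
\begin{proof}
Normalize the instance. For $h\in\{1,2\}$, let $C^h$ be the union of the components of $G-F-Z$ that meet $W_h$. Obtain $H_h$ from $G_0(W_h)$ by adding a vertex $r$, adjacent to every vertex of $G_0$ that has a neighbour in $W_{3-h}$. Let $S_h$ and $T_h$ be the sets given by Observation~\ref{obs:st} for $C^h$.

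Put $Z'=Z\cap N(C^1)$, and let $E$ be the union of the components of $G-F-Z'$ that meet $W_2$. Then $E$ is disjoint from $C^1$, and $N_{G-F}(E)\subseteq Z'$.

In $H_2-Z$, the vertices $s,t,r$ lie in the distinct components $S_2$, $T_2$ and $\{r\}\cup(C^1\setminus W)$. Let $\Delta_2$ be their common neighbourhood. By Observation~\ref{obs:st}, it contains every vertex of $Z'$ that is blocked by $C^2$.

In $H_1-Z'$, the vertices $s,t,r$ lie in the distinct components $S_1$, $T_1$ and $\{r\}\cup(E\setminus W)$. Let $\Delta_1$ be their common neighbourhood. It contains every vertex of $N_{G-F}(E)$ that is blocked by $C^1$.

Every vertex of $Z$ is blocked by $C^1$ or by $C^2$. Hence $M=\Delta_1\cup\Delta_2\subseteq Z$ contains $N_{G-F}(E)$, and so it separates $W_1$ from $W_2$ in $G-F$. Lemma~\ref{lem:triple} lists $2^{\Oh(j)}$ candidates for each of $\Delta_1$ and $\Delta_2$.
\end{proof}

\begin{lemma}\label{lem:general}
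Given an instance, we can find a maximum-weight solution for every $F'\subseteq F$ that has a solution, in total time $\Os(2^{\Oh(\ell)})$.
\end{lemma}
\begin{proof}
The algorithm collects solutions and keeps the heaviest one for each $F'$. It first collects the connected solutions given by Lemma~\ref{lem:conn}. It then tries
\begin{itemize}
\item every partition of $W$ into non-empty sets $W_1,W_2$,
\item every set $M$ listed by Lemma~\ref{lem:split} that separates $W_1$ from $W_2$ in $G-F$, and
\item all $j_1,j_2\ge0$ with $j_1+j_2+|M|=j$.
\end{itemize}
Let $R_1$ be the union of the components of $G-F-M$ that meet $W_1$, and let $R_2$ be the union of the other components. For $h\in\{1,2\}$, form the instance
\[
\mathcal I_h=\bigl(G[R_h\cup F\cup M],\ F\cup M,\ W_h,\ j_h\bigr).
\]
If $j_h+|W_h|\le2\mu/3$, solve $\mathcal I_h$ recursively. Otherwise compute only its best connected solutions, by Lemma~\ref{lem:conn}. Whenever $Z_1$ and $Z_2$ are returned for sets $F_1$ and $F_2$ with $F_1\cup F_2=F'\cup M$, collect $M\cup Z_1\cup Z_2$ for $F'$. This is a solution, because no edge joins $R_1$ to $R_2$.

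\emph{Optimality.} We use induction on $\mu$. Let $Z$ be an optimal solution for $F'$. If $Z$ is connected, we are done. Otherwise at least two components of $G-F-Z$ meet $W$. Assign every vertex of $Z$ to one such component that blocks it. The \emph{load} of a component is the number of its vertices in $W$ plus the number of vertices assigned to it. The loads sum to $\mu$.

Divide these components into two non-empty groups as follows. If some component has load at least $\mu/3$, it forms the first group by itself. Otherwise add components to the first group until its load reaches $\mu/3$. In both cases, each group is a single component or has load at most $2\mu/3$.

The groups define $W_1$ and $W_2$. Let $M\subseteq Z$ be given by Lemma~\ref{lem:split}, and put $Z_h=Z\cap R_h$ and $j_h=|Z_h|$. A vertex of $Z\setminus M$ is adjacent to the component it is assigned to, so both lie in the same set $R_h$. Hence $j_h+|W_h|$ is at most the load of group $h$.

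Let $F_h$ be the set of vertices of $F'\cup M$ that are blocked by $R_h\setminus Z$. Then $F_1\cup F_2=F'\cup M$, and $Z_h$ is a solution of $\mathcal I_h$ for $F_h$. If $j_h+|W_h|>2\mu/3$, then group $h$ is a single component and $Z_h$ is connected. In either case the algorithm obtains a solution for $F_h$ that is at least as heavy as $Z_h$. It therefore collects a solution for $F'$ that is at least as heavy as $Z$.

\emph{Running time.} The parameter $\ell$ does not increase in the recursion. So each call takes time $\Os(2^{\Oh(\ell)})$ apart from its recursive calls. A call of measure $\mu$ makes at most $2^{c\mu}$ recursive calls for some constant $c$, each of measure at most $2\mu/3$. The recursion tree thus has at most $2^{c\mu(1+2/3+4/9+\cdots)}=2^{3c\mu}$ leaves, and its depth is $\Oh(\log\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Compute a transversal $X$ of size at most $k$ as in Section~\ref{sec:prelim}. If there is none, then there is no solution. For every $F\subseteq X$, consider the instance $(G,F,X\setminus F,k-|F|)$, which has $\ell\le2k$. The minimal transversals of size $k$ that meet $X$ exactly in $F$ are the sets $F\cup Z$, where $Z$ is a solution of this instance for $F$. Apply Lemma~\ref{lem:general} to these at most $2^k$ instances, and return the heaviest set obtained.
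\end{proof}

\section{Conclusion}

We gave deterministic $2^{\Oh(k)}n^{\Oh(1)}$-time algorithms for \textsc{Maximum Minimal $st$-Separator} and \textsc{Maximum Minimal OCT}, and for their weighted versions parameterized by cardinality. The constants in our exponents are large, and we made no attempt to optimize them or the polynomial factor. It would be interesting to obtain a small base or a linear dependence on the input size. Our counting lemmas are stated for undirected graphs, and we do not address the directed version of \textsc{MaxMin $st$-Sep}. Finally, Lemma~\ref{lem:part} applies to any dynamic program that records connectivity after deleting few vertices, so it may help to remove the factor $\log k$ from the exponent for other cut problems.

\end{document}
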